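# Uniform KPZ duality and the exact KPZ formula for Minkowski and packing dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral, Jin, Rhodes and Vargas proved a duality between the Hausdorff dimensions of a fixed compact Lebesgue-null set, measured with a Gaussian multiplicative chaos and with its atomic dual. We prove that this duality holds almost surely for all sets simultaneously, and also for the packing and Minkowski dimensions. We then compute, for both measures, the almost sure Minkowski dimensions of every deterministic set and the packing dimension of every analytic set. The answer is a variational formula, which in general differs from the quadratic KPZ relation. We determine the sharp bounds that replace that relation.

## 1. Introduction

### 1.1 Setting

Fix $d\ge1$, $0<\gamma<\sqrt{2d}$ and $0<\alpha<1$. Put
$$I=[0,1)^d,\qquad \Lambda=[-1,2)^d,\qquad b=d+\tfrac{\gamma^2}2,\qquad \xi(q)=bq-\tfrac{\gamma^2}{2}q^2 .$$
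Let $X$ be a centred Gaussian field on a neighbourhood of $\overline\Lambda$ with covariance $-\log|x-y|+g(x,y)$, where $g$ is continuous. After rescaling, this covers the fields of [BJRV] on any bounded set, and the Gaussian free field locally.

Let $M=e^{\gamma X-\frac{\gamma^2}2\mathbb E X^2}dx$ be the chaos measure on $\Lambda$. Given $X$, let $\Pi$ be a Poisson process on $\Lambda\times(0,\infty)$ with intensity $M(dx)\,z^{-1-\alpha}dz$. The *atomic chaos* [Du, BJRV] is
$$\overline M=\sum_{(x,z)\in\Pi}z\,\delta_x .$$
Write $\mathrm{At}$ for its set of atoms. The dual Liouville measure is the case $\alpha=\gamma^2/2d$, with dual parameter $\bar\gamma=2d/\gamma$.

A *ball* means a closed Euclidean ball that meets $I$ and has radius in $(0,\frac12)$. For $\mu\in\{M,\overline M\}$ and $A\subset I$ we use four dimensions.

* As in [BJRV], $\mathcal H^s_\mu(A)=\lim_{\delta\to0}\inf\sum_i\mu(B_i)^s$, the infimum being over covers of $A$ by balls of radius at most $\delta$. The Hausdorff dimension is $\dim_H^\mu A=\inf\{s>0:\mathcal H^s_\mu(A)=0\}$.
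* Let $P_\mu(A,\varepsilon)$ be the largest number of disjoint balls centred in $A$, each of mass at least $\varepsilon$. The Minkowski dimensions $\underline{\dim}^\mu A$ and $\overline{\dim}^\mu A$ are the lower and upper limits of $\log P_\mu(A,\varepsilon)/\log(1/\varepsilon)$ as $\varepsilon\to0$. For $M$, covers by balls and the dyadic boxes of Section 2 give the same values (Lemma 7).
* The packing dimension is $\dim_P^\mu A=\inf\{\sup_i\overline{\dim}^\mu A_i:A\subset\bigcup_{i\ge1}A_i\}$.

The same symbols without a superscript denote Euclidean dimensions, with values in $[0,d]$.

### 1.2 Previous results

The KPZ duality theorem of [BJRV] states that, for a deterministic compact Lebesgue-null set $K$, almost surely
$$\dim_HK=\xi(\dim_H^MK),\qquad \dim_H^{\overline M}K=\alpha\dim_H^MK. \tag{1}$$

The first identity goes back to [BS, RV1], and to [DS] in an averaged form. It has been extended to critical chaos [DRSV] and to the Liouville metric [GP]. It fails for sets that depend on the field [Ar]; for the metric, sharp inequalities for such sets are in [GP].

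When $d=1$, $\overline M$ is a time-changed stable subordinator. Uniform Hausdorff and packing versions of the second identity are then essentially the theorems of Hawkes–Pruitt [HP] and Perkins–Taylor [PT]. I know of no uniform version for $d\ge2$, which includes Liouville quantum gravity.

For Minkowski dimensions, KPZ holds for *expected* counts [DS, Ar]. The known almost sure results give an upper bound, with equality when $\dim_HA=\overline{\dim}A$, and show that equality can fail. They are due to Gwynne, Holden, Pfeffer and Remy [GHPR] for dyadic tilings built from the free field, and to Falconer and Troscheit [FT] for cascades on the line. For log-normal cascades, the general bounds of [FT] read
$$D/b\le q\le\xi^{-1}(D),$$
where $D$ and $q$ are the Euclidean and quantum upper Minkowski dimensions. That paper also computes $q$ for a class of convergent sequences. I know of no earlier formula for general sets.

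### 1.3 New results

**Theorem 1 (uniform duality).** *Almost surely,*
$$\sup_{\emptyset\ne A\subset I}\left|\log\frac{P_{\overline M}(A,\varepsilon)}{P_M(A,\varepsilon^\alpha)}\right|=o\Big(\log\frac1\varepsilon\Big)\qquad(\varepsilon\to0), \tag{2}$$
*and, simultaneously for all nonempty $A\subset I$,*
$$\dim_H^{\overline M}(A\setminus \mathrm{At})=\alpha\dim_H^MA,\qquad \dim_P^{\overline M}A=\alpha\dim_P^MA,$$
$$\underline{\dim}^{\overline M}A=\alpha\,\underline{\dim}^MA,\qquad \overline{\dim}^{\overline M}A=\alpha\,\overline{\dim}^MA .$$

The sets may depend on both $X$ and $\Pi$, so duality holds even where KPZ fails. Atoms must be removed in the Hausdorff statement, since an atom has positive $\mathcal H^s_{\overline M}$-measure for every $s$. A fixed Lebesgue-null set almost surely contains no atom, so Theorem 1 contains the duality in (1).

To state the exact formula, let $\mathcal D_k$ be the family of half-open dyadic cubes in $\Lambda$ of side $2^{-k}$. Let $\mathcal D_k(A)$ consist of those that meet $A$. A *triple* $(n,\nu,a)$ consists of a length $n\ge0$, a finitely supported probability measure $\nu$ on $A$, and a vector $a\in[0,\infty)^n$. Put
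$$h_k=-\log_2\max_{Q\in\mathcal D_k}\nu(Q),\qquad E_k=\frac12\sum_{j\le k}a_j^2 .$$
The triple is *admissible* if $E_k\le h_k$ for all $k\le n$. Its *gain* and *cost* are
$$G=h_n-E_n,\qquad T=bn-\gamma\sum_{j\le n}a_j .$$
For $t\ge0$ define the deterministic quantity
$$S_A(t)=\sup\{G:\ (n,\nu,a)\text{ admissible},\ T\le t\}.$$
Let $\underline s(A)$ and $\overline s(A)$ be the lower and upper limits of $S_A(t)/t$ as $t\to\infty$. Let $p(A)=\inf\{\sup_i\overline s(A_i):A\subset\bigcup_{i\ge1}A_i\}$.

**Theorem 2 (exact formula).** *For every nonempty deterministic $A\subset I$, almost surely,*
$$\log_2P_M(A,2^{-t})=S_A(t)+o(t),\qquad \log_2P_{\overline M}(A,2^{-t})=S_A(\alpha t)+o(t).$$
*In particular $\underline{\dim}^MA=\underline s(A)$ and $\overline{\dim}^MA=\overline s(A)$ almost surely. If $A$ is analytic, for example Borel, then $\dim_P^MA=p(A)$ almost surely.*

Both $\xi$ and
$$\zeta(q)=\frac{bq}{1+\gamma^2q^2/(2d)}$$
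are increasing bijections from $[0,1]$ to $[0,d]$. For $0<D<d$ put
$$\beta=\min(\gamma,\sqrt{2D}),\qquad \omega=d-D+\tfrac12(\gamma-\beta)^2,\qquad a_*=\big(\gamma-\sqrt{2d\omega/D}\big)^+,$$
$$v=D\Big(1-\frac{a_*^2}{2d}\Big),\qquad \chi(D)=\frac v{v+\omega}.$$

**Theorem 3 (sharp bounds).** *Let $A\subset I$ be deterministic and $0<D<d$. Quantum dimensions refer to their almost sure values.*

*(a) If $\overline{\dim}A=D$, then*
$$\zeta^{-1}(D)\le\overline{\dim}^MA\le\xi^{-1}(D).$$
*The same holds for the packing dimensions of analytic sets. For both notions, every value in this interval is attained by a compact set.*

*(b) If $\underline{\dim}A=D$, then*
$$\zeta^{-1}(D)\le\underline{\dim}^MA\le\chi(D).$$
*Both bounds are attained by compact sets, and $\chi(D)>\xi^{-1}(D)$.*

*(c) Suppose $\overline{\dim}A=D$ and let $q=\xi^{-1}(D)$. Then $\overline{\dim}^MA=q$ if and only if, along some sequence $n\to\infty$, there are probability measures on $A$ with*
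$$h_n\ge Dn-o(n),\qquad h_k\ge\tfrac12\gamma^2q^2k-o(n)\quad\text{uniformly in }k\le n .$$

For example, take $d=2$, $\gamma^2=2$ and $D=1$. The interval in (a) is $[3-\sqrt7,\,(3-\sqrt5)/2]\approx[0.354,0.382]$, while $\chi(D)=1/2$. So the lower Minkowski dimension can violate KPZ in either direction.

By Theorem 1, the bounds for $\overline M$ are these bounds multiplied by $\alpha$. For $\alpha=\gamma^2/2d$ this replaces $\gamma$ by $\bar\gamma$ in both $\xi$ and $\zeta$. The critical case $\gamma^2=2d$ is not treated here.

**Sources of ideas.** The admissibility constraint is that of Derrida's generalized random energy model (see [BK]). Describing a set by measures across scales is in the spirit of dimension profiles [FH]. The Gaussian proxy $w$ below comes from [DS], the covering strategy in Section 3 from [HP], and the decomposition into uniform trees from Bourgain (see [KS]).

## 2. Estimates for the chaos

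Let $X_\varepsilon$ be a mollification of $X$, and let $M_\varepsilon$ be its normalized exponential. We use the following standard facts ([RV2], [BP, Chapter 3]). For each cube $Q$, $M_\varepsilon(Q)\to M(Q)$ in probability. The measure $M$ has full support and no atoms. For every real $p<2d/\gamma^2$,
$$\mathbb E\,M(Q)^p\le C_p2^{-n\xi(p)}\qquad(Q\in\mathcal D_n). \tag{3}$$

Let $X_Q$ be the average of $X$ over $Q$, and put
$$w(Q)=2^{-bn}e^{\gamma X_Q}\qquad(Q\in\mathcal D_n).$$
Integrating the covariance gives, uniformly in $x\in Q\in\mathcal D_k$ and $y\in R\in\mathcal D_l$,
$$\operatorname{Cov}(X_Q,X_R)=-\log\max(|x-y|,2^{-k},2^{-l})+O(1). \tag{4}$$
The same holds with $(X_Q,2^{-k})$ replaced by $(X_\varepsilon(x),\varepsilon)$, and likewise for $R$.

**Lemma 4.** *There is $\theta>0$ such that the following holds almost surely. For all $\eta,K>0$, all large $n$, and all $Q,R\in\mathcal D_n$ at distance at most $K2^{-n}$,*
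$$M(Q)\le2^{-\theta n},\qquad w(R)\le2^{\eta n}w(Q),\qquad w(R)\le2^{\eta n}M(Q).$$

*Proof.* We use Markov's inequality, a union bound and Borel–Cantelli. For the first claim, take $1<p<2d/\gamma^2$ in (3), so that $\xi(p)>d$. For the second, $X_R-X_Q$ has bounded variance by (4).

For the third it now suffices to take $R=Q$. Let $p>0$. By the Cameron–Martin formula and (4), tilting by $e^{p\gamma X_Q}$ multiplies $M$ on $Q$ by a density comparable to $2^{p\gamma^2n}$. Hence, by (3),
$$\mathbb E\big(w(Q)/M(Q)\big)^p\le C_p\,2^{-bpn+p^2\gamma^2n/2-p^2\gamma^2n}\,\mathbb E M(Q)^{-p}\le C_p'.$$
Take $p>d/\eta$. ∎

The ratio $M(Q)/w(Q)$ has only finitely many moments. The next lemma substitutes for the missing ones.

**Lemma 5.** *Let $Q_1,\dots,Q_k\in\mathcal D_n$ have disjoint closures. Let $F>0$ be a function of $(X_R)_{R\in\mathcal D_n}$ such that $\log F$ is $2k\gamma$-Lipschitz for the supremum norm. Then*
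$$\mathbb E\Big[F\prod_{i=1}^k\frac{M(Q_i)}{w(Q_i)}\Big]\le C_k\,\mathbb EF,$$
*where $C_k$ does not depend on $n$, on $F$ or on the cubes.*

*Proof.* Take $\varepsilon<2^{-n}$ small and $x_i\in Q_i$, and put $Y_i=X_\varepsilon(x_i)-X_{Q_i}$. By (4),
$$\operatorname{Var}Y_i=\operatorname{Var}X_\varepsilon(x_i)-n\log2+O(1).$$
Therefore
$$\frac{M_\varepsilon(Q_i)}{w(Q_i)}\le C2^{dn}\int_{Q_i}e^{\gamma Y_i-\frac{\gamma^2}2\operatorname{Var}Y_i}\,dx_i .$$
Also by (4), $\operatorname{Cov}(Y_i,Y_j)=O(1)$ for $i\ne j$, and $\operatorname{Cov}(Y_i,X_R)=O(1)$ for all $R\in\mathcal D_n$. So the product of the $k$ integrands has expectation $O_k(1)$, and tilting by it shifts each $X_R$ by $O_k(1)$. This shift changes $F$ by a bounded factor. Integrate over the $x_i$ and apply Fatou's lemma. ∎

For a dyadic cube $Q\subset I$, let $3Q$ be the union of $Q$ and its neighbours of the same size. Call $Q$ *$t$-heavy* if $M(3Q)\ge2^{-t}$. Ancestors of heavy cubes are heavy.

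Let $N(A,t)$ be the number of $t$-heavy cubes, of all levels, that meet $A$. Let $\mathcal L_t$ be the partition of $I$ into maximal non-heavy cubes, and let $\mathcal L_t(A)$ consist of those that meet $A$.

By Lemma 4 there is a deterministic $C_0$ such that, for large $t$, all heavy cubes and all cubes of $\mathcal L_t$ have level at most $C_0t$. For large $t$ the cube $I$ is heavy, so
$$\#\mathcal L_t(A)\le2^dN(A,t). \tag{5}$$
Since $M$ has full support, the mesh of $\mathcal L_t$ tends to $0$.

A ball of small mass can have a much larger mass just outside it. The following lemma controls this effect for all balls at once.

**Lemma 6.** *Almost surely, $N(B,t)\le2^{o(t)}$ uniformly over all balls $B$ whose interior satisfies $M(B^\circ)\le2^{-t}$.*

*Proof.* Fix $\eta>0$. For a deterministic nonempty family $\mathcal F\subset\mathcal D_n$, put
$$W=\sum_{R\in\mathcal F}w(R),\qquad Z(\mathcal F)=\#\{R\in\mathcal F:M(R)\ge2^{-2\eta n}W\}.$$
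Split $\mathcal F$ by parity of coordinates into $2^d$ classes, each consisting of cubes with disjoint closures. Let $Z'$ be the contribution of one class to $Z(\mathcal F)$. Apply Lemma 5 with $F=\prod_i(w(R_i)/W)$, and sum over distinct $R_1,\dots,R_k$ in the class. These functions $F$ sum to at most $1$, so
$$\mathbb E[Z'(Z'-1)\cdots(Z'-k+1)]\le2^{2k\eta n}\sum_{R_1,\dots,R_k}\mathbb E\prod_i\frac{M(R_i)}W\le C_k2^{2k\eta n}.$$
Thus $\mathbb P(Z(\mathcal F)>2^{d+3\eta n})\le C_{k,\eta}2^{-k\eta n}$ for every $k$.

There are $O(2^{(d+1)n})$ families of the form
$$\mathcal F=\mathcal D_n(B(z,\rho)),\qquad z\in2^{-n}\mathbb Z^d\cap\Lambda,\quad\rho\in2^{-n}\mathbb Z\cap(0,2].$$
Taking $k$ large, we see that almost surely, for large $n$, all of them satisfy $Z(\mathcal F)\le2^{d+3\eta n}$.

Now let $B=B(x,r)$ satisfy $M(B^\circ)\le2^{-t}$, and consider a level $n$ above a random threshold that does not depend on $B$ or $t$. If $r\le2\sqrt d\,2^{-n}$, then $B$ meets $O(1)$ cubes of level $n$. Otherwise choose $z,\rho$ as above with
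$$|z-x|\le\sqrt d\,2^{-n},\qquad 3\sqrt d\,2^{-n}\le\rho-r\le4\sqrt d\,2^{-n}.$$
Every cube of the corresponding family $\mathcal F$ is within distance $O(2^{-n})$ of a level-$n$ cube contained in $B^\circ$. Lemma 4 therefore gives $W\le C2^{\eta n}2^{-t}$.

If $Q\in\mathcal D_n$ is heavy and meets $B$, then some $R\subset3Q$ belongs to $\mathcal F$ and satisfies
$$M(R)\ge3^{-d}2^{-t}\ge2^{-2\eta n}W .$$
So there are at most $3^dZ(\mathcal F)\le C2^{3\eta n}$ such cubes $Q$. Summing over $n\le C_0t$ gives $N(B,t)\le Ct\,2^{3\eta C_0t}$, with a random constant $C$. Let $\eta\to0$ along a sequence. ∎

**Lemma 7.** *Let $C(A,t)$ be the least number of balls of $M$-mass at most $2^{-t}$ that cover $A$. Almost surely, uniformly in nonempty $A\subset I$, the numbers*
$$P_M(A,2^{-t}),\qquad N(A,t),\qquad\#\mathcal L_t(A),\qquad C(A,t)$$
*agree up to factors $2^{o(t)}$.*

*Proof.* Lemma 6 gives $N\le2^{o(t)}C(A,t)$. Each cube $Q$ is covered by $O(1)$ balls contained in $3Q$, so $C(A,t)=O(\#\mathcal L_t(A))$. With (5), this compares the last three numbers.

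A ball $B(x,r)$ with $2^{-n-1}\le r<2^{-n}$ lies in $3Q$, where $x\in Q\in\mathcal D_n$. In a disjoint family, only $O(1)$ balls give the same $Q$. Hence $P_M=O(N)$.

Conversely, for $x\in A$ let $B_x$ be the smallest ball centred at $x$ with mass at least $2^{-t}$. It exists for large $t$, uniformly in $x$, and $M(B_x^\circ)\le2^{-t}$. By Besicovitch's covering theorem, $A$ is covered by $O(1)$ families of disjoint balls $B_x$. Each family has at most $P_M(A,2^{-t})$ members. Lemma 6 now gives $N\le2^{o(t)}P_M$. ∎

## 3. Proof of Theorem 1

Condition on a realization of $X$ for which Section 2 applies. Constants may depend on this realization.

**Lemma 8.** *Almost surely, the following hold for all large $t$ and $n$.*

*(i) Every ball with $M(B)\ge t^22^{-t}$ has $\overline M(B)\ge2^{-t/\alpha}$.*

*(ii) Every $Q\in\mathcal L_t$ satisfies $\sum_{(x,z)\in\Pi,\ x\in3Q}\min(1,2^{t/\alpha}z)\le t^2$.*

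*(iii) Every $(x,z)\in\Pi$ with $z\ge2^{-\sqrt n/\alpha}$ satisfies $\overline M\big(B(x,6\sqrt d\,2^{-n})\setminus\{x\}\big)\le2^{-\theta n/2}$.*

*Proof.* Write $j=\lfloor t\rfloor$.

(i) Euclidean balls have Vapnik–Chervonenkis dimension $d+1$. The $\epsilon$-net theorem [HW, BEHW] therefore says the following. For $m\ge8/\epsilon$ independent samples from a probability measure, the probability that some ball of measure greater than $\epsilon$ contains no sample is at most $2(2m+1)^{d+1}2^{-\epsilon m/2}$.

The number $m$ of atoms of size at least $2^{-j/\alpha}$ is Poisson with mean $2^jM(\Lambda)/\alpha$. So $2^jM(\Lambda)\le m\le C2^j$ outside an event whose probability is summable in $j$. Given $m$, the locations are independent with law $M/M(\Lambda)$. Take $\epsilon=j^22^{-j-2}/M(\Lambda)$. The failure probability is at most $C2^{(d+1)j-j^2/8}$, which is summable.

(ii) Suppose $M(3Q)\le2^{-j}$. The exponential formula for Poisson processes gives
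$$\mathbb E\exp\sum_{x\in3Q}\min(1,2^{(j+1)/\alpha}z)\le\exp\Big(2\int_0^\infty(e^{\min(1,u)}-1)u^{-1-\alpha}du\Big)<\infty .$$
So the sum exceeds $j^2$ with probability at most $Ce^{-j^2}$. Take a union bound over the cubes of level at most $C_0(j+1)$.

(iii) Markov's inequality for $\sum_{x\in V}\min(1,z/u)$ gives $\mathbb P(\overline M(V)>u)\le CM(V)u^{-\alpha}$ for every Borel set $V$. By the Mecke formula and Lemma 4, the expected number of points violating (iii) is at most $C2^{\sqrt n}2^{-\theta n}2^{\alpha\theta n/2}$. This is summable. ∎

**Minkowski and packing dimensions.** Consider disjoint balls of $\overline M$-mass at least $2^{-t/\alpha}$ with centres in one cube $Q\in\mathcal L_t$. Only $O(1)$ of them have radius at least the side of $Q$. The others lie in $3Q$, and each contributes at least $1$ to the sum in (ii). With Lemma 7 this gives
$$P_{\overline M}(A,2^{-t/\alpha})\le(C+t^2)\,\#\mathcal L_t(A)\le2^{o(t)}P_M(A,2^{-t}).$$

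Put $t'=t-2\log_2t$. If $Q\in\mathcal L_{t'}$, then $3Q$ contains at most $t^2$ disjoint balls of $M$-mass at least $2^{-t}$. The same count, Lemma 7 and (i) give
$$P_M(A,2^{-t})\le(C+t^2)\,\#\mathcal L_{t'}(A)\le2^{o(t)}P_M(A,t^22^{-t})\le2^{o(t)}P_{\overline M}(A,2^{-t/\alpha}).$$
All estimates are uniform in $A$. This proves (2), and hence both Minkowski identities. Since these hold for all sets at once, the packing identity follows.

**Hausdorff dimension, lower bound.** Fix $\eta\in(0,\alpha)$. By (i), every ball of sufficiently small $\overline M$-mass satisfies $M(B)\le\overline M(B)^{\alpha-\eta}$. Applying this to covers and letting $\eta\to0$ gives
$$\dim_H^{\overline M}(A\setminus\mathrm{At})\ge\alpha\dim_H^M(A\setminus\mathrm{At})=\alpha\dim_H^MA .$$
The equality holds because $\mathrm{At}$ is countable and $M$ has no atoms.

**Hausdorff dimension, upper bound.** Fix $s>0$, and let $Q\in\mathcal L_t$ with $t$ large. Call an atom in $3Q$ *big* if its size is at least $2^{-t/\alpha}$. By (ii), there are at most $t^2$ big atoms, and the other atoms in $3Q$ have total mass at most $t^22^{-t/\alpha}$.

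Let $\mathcal W$ be the family of maximal dyadic cubes $R\subset Q$ such that $3R$ contains no big atom. It covers $Q\setminus\mathrm{At}$, and each $R\in\mathcal W$ satisfies $\overline M(3R)\le t^22^{-t/\alpha}$.

Suppose $R\in\mathcal W$ has level $n$ and $R\ne Q$. Then its parent $\hat R$ has a big atom $x$ in $3\hat R$, and
$$3R\subset B(x,6\sqrt d\,2^{-n})\setminus\{x\}.$$
Hence $\mathcal W$ has $O(t^2)$ cubes at each level. Moreover, (iii) gives $\overline M(3R)\le2^{-\theta n/2}$ when $n>t^2$. Consequently
$$\sum_{R\in\mathcal W}\overline M(3R)^{\alpha s}\le Ct^4\big(t^22^{-t/\alpha}\big)^{\alpha s}+Ct^2\sum_{n>t^2}2^{-\alpha s\theta n/2}\le2^{-st+o(t)} .$$

Now let $B$ be a ball with $M(B)=2^{-t}$. By Lemma 6 and (5), $B\cap I$ is covered by $2^{o(t)}$ cubes of $\mathcal L_t$. Apply the construction to each, and cover each resulting $R$ by $O(1)$ balls inside $3R$. This gives a cover $(B_l')$ of $(B\cap I)\setminus\mathrm{At}$ with
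$$\sum_l\overline M(B'_l)^{\alpha s}\le M(B)^{s-o(1)} .$$
Both the $o(1)$ term and the radii tend to zero uniformly as $M(B)\to0$.

So $\mathcal H^{s'}_M(A)=0$ for some $s'<s$ implies $\mathcal H^{\alpha s}_{\overline M}(A\setminus\mathrm{At})=0$. This completes the proof of Theorem 1. ∎

## 4. Proof of Theorem 2

Fix $A$ and write $S=S_A$.

### 4.1 The variational problem

For any $\nu$ we have $h_0=0$, $\ 0\le h_k-h_{k-1}\le d$, and $h_k\le\log_2\#\mathcal D_k(A)$. Completing the square gives, for every triple and every $q$,
$$G-qT=h_n-\xi(q)n-\frac12\sum_{j\le n}(a_j-\gamma q)^2. \tag{6}$$
An admissible triple has $\sum a_j\le\sqrt{2d}\,n$ by Cauchy–Schwarz. Hence
$$\kappa n\le T\le bn,\qquad\text{where }\kappa=\tfrac12(\sqrt{2d}-\gamma)^2>0. \tag{7}$$
In particular, $\overline s(A)$ is the upper limit of $G/T$ over admissible triples with $n\to\infty$.

**Lemma 9.** *(i) For $0\le t\le t'$ we have $0\le S(t)\le S(t')\le S(t)+t'-t+b$.*

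*(ii) Let $t,\delta\ge0$. If a triple satisfies $T\le t$ and $E_k\le h_k+\delta n$ for all $k\le n$, then*
$$S(t)\ge G-\gamma\sqrt{2\delta}\,n-b.$$

*Proof.* (i) Only the last inequality needs proof. Take an admissible triple with $t<T\le t'$. Its truncation to length $k$ is admissible; call its gain and cost $G_k$ and $T_k$. By (6) with $q=1$, the difference $G_k-T_k$ is nonincreasing in $k$. Let $k$ be the last index with $T_k\le t$. Then $T_k>t-b$, and so
$$G\le G_k+T-T_k\le S(t)+t'-t+b.$$

(ii) Define $a'\ge0$ by $E_k(a')=(E_k(a)-\delta n)^+$. The new triple is admissible and has gain at least $G$. Since $0\le a'_j\le a_j$,
$$\sum(a_j-a_j')^2\le\sum(a_j^2-a_j'^2)\le2\delta n .$$
So the cost increases by at most $\gamma\sqrt{2\delta}\,n$. Apply (i). ∎

### 4.2 Counting with the Gaussian proxy

Let
$$V_n(t)=\#\{Q\in\mathcal D_n(A):w(Q)\ge2^{-t}\}.$$

In the next two proofs, $L$ is a large fixed integer and $n\to\infty$. Put $k_i=\lfloor in/L\rfloor$ and $m_i=k_i-k_{i-1}$. For $x\in I$, let $Q_i(x)$ be the cube of level $k_i$ containing $x$, and set
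$$\Delta_i(x)=\frac{X_{Q_i(x)}-X_{Q_{i-1}(x)}}{\log2}\qquad(1\le i\le L).$$
Then
$$\log_2w(Q_L(x))=-bn+\gamma\sum_i\Delta_i(x)+\frac{\gamma X_I}{\log 2}. \tag{8}$$

For $\lambda\in[0,4dL]^L$ write
$$Y_i(x)=\sum_{j\le i}\lambda_j\Delta_j(x),\qquad J_i=\frac12\sum_{j\le i}\lambda_j^2m_j .$$
By (4),
$$\operatorname{Cov}(\Delta_i(x),\Delta_j(x))=\frac{m_i}{\log2}\mathbf 1_{i=j}+O(1),\qquad\text{so}\qquad\mathbb E\,2^{Y_i(x)}=2^{J_i+O_L(1)}. \tag{9}$$

**Proposition 10.** *For each $\eta>0$, almost surely, $V_n(t)\le2^{S(t)+\eta n}$ for all large $n$ and all $t\ge0$.*

*Proof.* **Step 1: uniform families.** For $\mathcal G\subset\mathcal D_n(A)$, let $\mathcal G_i$ be the set of its ancestors at level $k_i$. Call $\mathcal G$ *uniform* if, for each $i$, there is an integer $e_i$ such that every cube of $\mathcal G_{i-1}$ contains between $2^{e_i}$ and $2^{e_i+1}$ cubes of $\mathcal G_i$.

The family $\mathcal D_n(A)$ splits deterministically into at most $(dn+1)^L$ uniform families. To see this, first sort the ancestors at level $k_{L-1}$ by the dyadic range of their number of descendants at level $k_L$. Within each class, sort the ancestors at level $k_{L-2}$ in the same way, and continue upwards. Later steps keep the subtrees of a class intact, so they preserve the uniformity already obtained.

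For a uniform $\mathcal G$, divide unit mass equally among descendants at each of the $L$ steps. Place the mass of each cube of $\mathcal G$ at a point of $A$ in that cube. The resulting measure $\nu$ has $h_{k_i}\ge e_1+\dots+e_i$, so
$$\#\mathcal G_i\le2^{h_{k_i}+L}.$$

**Step 2: first moments.** By a Gaussian tail bound, almost surely $\Delta_i(x)\le2dn$ for all $x$, all $i$ and all large $n$. Define the *type* of $x$ by $u_i=\lfloor\Delta_i(x)^+\rfloor$. Its first $i$ coordinates depend only on $Q_i(x)$.

Fix $u\in\{0,\dots,2dn\}^L$ and put $\lambda_j=u_j/m_j$. If the type of $x$ begins with $(u_1,\dots,u_i)$, then $Y_i(x)\ge2J_i$. By (9), this has probability at most $C_L2^{-J_i}$.

The number of choices of $(\mathcal G,u,i)$ is polynomial in $n$. By Markov's inequality and Borel–Cantelli, almost surely for large $n$, all these choices satisfy
$$\#\{Q\in\mathcal G_i\text{ of type }(u_1,\dots,u_i)\}\le2^{h_{k_i}-J_i+n/L}. \tag{10}$$

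**Step 3: conclusion.** Suppose some $Q\in\mathcal G$ of type $u$ has $w(Q)\ge2^{-t}$. Then the left side of (10) is at least $1$ for each $i$, so $J_i\le h_{k_i}+n/L$.

Put $a_j=\lambda_i$ for $k_{i-1}<j\le k_i$. The triple $(n,\nu,a)$ satisfies $E_k\le h_k+3dn/L$ for all $k$. By (8), its cost is at most $t+\gamma L+\gamma|X_I|/\log2$. Lemma 9 gives
$$h_n-J_L\le S(t)+\gamma\sqrt{6d/L}\;n+C,$$
where $C$ is random but does not depend on $n$ or $t$. Insert this into (10) with $i=L$, and sum over $\mathcal G$ and $u$. The claim follows if $L$ is large enough. ∎

**Proposition 11.** *For each $\eta>0$ there are $c,n_0>0$ such that every admissible triple of length $n\ge n_0$ satisfies*
$$\mathbb P\big(V_n(T+\eta n)<2^{G-\eta n}\big)\le e^{-cn}.$$

*Proof.* We use a truncated second moment, followed by Gaussian concentration.

Let $\lambda_i$ be the average of $a_j$ over $k_{i-1}<j\le k_i$. By Cauchy–Schwarz, $J_i\le E_{k_i}\le h_{k_i}$. In particular $\lambda_i\le2\sqrt{dL}$. Define
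$$\Omega_x=\{|\Delta_i(x)-\lambda_im_i|\le n^{2/3}\text{ for all }i\},\qquad Z=\int2^{Y_L(x)-J_L}\mathbf 1_{\Omega_x}\,\nu(dx).$$
Under the tilt by $2^{Y_L(x)}$, the variable $\Delta_i(x)$ has mean $\lambda_im_i+O_L(1)$ and variance $O(n)$. So (9) gives $\mathbb EZ\ge c_L>0$ for large $n$. On $\Omega_x$ we have
$$Y_i(x)\le2J_i+C_Ln^{2/3}\qquad(1\le i\le L). \tag{11}$$

For $x,y\in I$, let $i=i(x,y)$ be the least $i\in\{1,\dots,L\}$ with $|x-y|\ge2^{-k_i}$. Put $i=L$ if there is none. By (4), $\operatorname{Cov}(\Delta_j(x),\Delta_l(y))=O(1)$ for all $j>i$ and all $l$. Together with (9) and (11), this gives
$$\mathbb E\big[2^{Y_L(x)+Y_L(y)-2J_L}\mathbf 1_{\Omega_x}\big]\le2^{2J_i-2J_L+C_Ln^{2/3}}\;\mathbb E\,2^{Y_L(x)-Y_i(x)+Y_L(y)}\le2^{J_i+C'_Ln^{2/3}} .$$
For fixed $x$,
$$\nu\{y:i(x,y)=i\}\le3^d2^{-h_{k_{i-1}}}\le3^d2^{-h_{k_i}+dm_i}.$$
Since $J_i\le h_{k_i}$, we obtain $\mathbb EZ^2\le2^{dn/L+O_L(n^{2/3})}$. The Paley–Zygmund inequality then gives, for large $n$,
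$$\mathbb P(Z\ge c_L/2)\ge2^{-2dn/L}.$$

By (11), each level-$n$ cube contributes at most $2^{-h_n+J_L+C_Ln^{2/3}}\le2^{-G+C_Ln^{2/3}}$ to $Z$. So if $Z\ge c_L/2$ and $n$ is large, at least $m=\lceil2^{G-\eta n}\rceil$ cubes contribute.

Let $H$ be the $m$-th largest of the numbers $(X_Q-X_I)/\log2$, for $Q\in\mathcal D_n(A)$. Since $\sum\lambda_im_i=\sum a_j$, we have shown that
$$\mathbb P\Big(H\ge\sum a_j-Ln^{2/3}\Big)\ge2^{-2dn/L}. \tag{12}$$

An order statistic is $1$-Lipschitz for the supremum norm, and these Gaussian variables have variance at most $2n$. Gaussian concentration gives
$$\mathbb P(|H-\mathbb EH|\ge u)\le2e^{-u^2/4n}.$$
Take $u=\eta n/(4\gamma)$, and fix $L$ with $2d/L<\eta^2/(64\gamma^2)$. Comparison with (12) forces $\mathbb EH\ge\sum a_j-Ln^{2/3}-u$ for large $n$.

Hence, outside an event of exponentially small probability, $H\ge\sum a_j-3u$ and $X_I/\log2\ge-u$. By (8), at least $m$ cubes then satisfy $\log_2w(Q)\ge-T-\eta n$. All constants are uniform in the triple. ∎

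### 4.3 Minkowski dimensions

By Lemma 7 and (2), it suffices to prove
$$\log_2N(A,t)=S(t)+o(t).$$
By monotonicity and Lemma 9(i), we may work along integers $t$. Fix $\eta>0$.

**Lower bound.** For each $t$ choose an admissible triple with $T\le t$ and $G\ge S(t)-1$. By (7), its length satisfies $n\le t/\kappa$.

If $n\le\sqrt t$, then $S(t)\le d\sqrt t+1$, and the bound $N\ge1$ suffices. For the other values of $t$, the failure probabilities in Proposition 11 are summable. Since $M(Q)\ge2^{-\eta n}w(Q)$ by Lemma 4, almost surely for large $t$,
$$\log_2N\big(A,(1+2\eta/\kappa)t\big)\ge S(t)-\eta t/\kappa-d\sqrt t-1 .$$
Use Lemma 9(i) and let $\eta\to0$.

**Upper bound.** Put $\phi(u)=\min(1,2^tu)$. Let $\mathcal F_n$ consist of the level-$n$ cubes contained in $3Q$ for some $Q\in\mathcal D_n(A)$. The number of $t$-heavy cubes in $\mathcal D_n(A)$ is at most $3^d\sum_{R\in\mathcal F_n}\phi(M(R))$.

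Set $\Sigma=\sum_{R\in\mathcal F_n}\phi(w(R))$. We have
$$\phi(M(R))\le\Big(1+\frac{M(R)}{w(R)}\Big)\phi(w(R)).$$
Lemma 5 with $k=1$ and $F=\phi(w(R))/\Sigma$ therefore gives
$$\mathbb E\Big[\Sigma^{-1}\sum_{R\in\mathcal F_n}\phi(M(R))\Big]\le C .$$
By Markov's inequality and Borel–Cantelli, almost surely $\sum_R\phi(M(R))\le t^3\Sigma$ for all large integers $t$ and all $n\le C_0t$.

For large $n$, Lemma 4 gives
$$\Sigma\le3^d2^{\eta n}\sum_{j\ge0}2^{1-j}V_n(t+j).$$
The terms with $j>dn$ sum to at most $2$, because $V_n\le2^{dn}$. Each other term is at most $2^{S(t)+\eta n+b+1}$, by Proposition 10 and Lemma 9(i). Summing over $n\le C_0t$ yields
$$N(A,t)\le Ct^5\,2^{S(t)+2\eta C_0t}$$
with a random constant $C$. Let $\eta\to0$.

### 4.4 Packing dimension

Apply the Minkowski formula to the members of a sequence of nearly optimal deterministic covers. This gives $\dim_P^MA\le p(A)$ almost surely.

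For the converse, write $A=\pi(Y)$ with $Y$ Polish and $\pi$ continuous. Fix a countable base of $Y$ and a number $0\le s<p(A)$. Remove from $Y$ all basic sets $V$ with $p(\pi V)\le s$, and call the remaining closed set $F$.

The function $p$ is stable under countable unions. So $F$ is nonempty, and every basic set $V$ that meets $F$ satisfies
$$\overline s(\pi(V\cap F))\ge p(\pi(V\cap F))>s .$$
Almost surely, all these countably many sets $\pi(V\cap F)$ have $\overline{\dim}^M>s$.

Now let $(A_i)$ be any countable cover of $A$. By Baire's theorem in $F$, some $\overline{A_i}$ contains one of these sets. A finite family of disjoint closed balls can be slightly enlarged and recentred, so $P_M(\overline{A_i}\cap I,\varepsilon)=P_M(A_i,\varepsilon)$. Hence $\overline{\dim}^MA_i>s$. Letting $s\uparrow p(A)$ completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

By Theorem 2, the problem is deterministic. By Lemma 9(ii), triples that are admissible up to errors $o(n)$ suffice for lower bounds on $S$. We often use the inequality $\gamma^2q^2/2\le\xi(q)$, valid for $0\le q\le1$.

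### 5.1 The bounds in (a), the lower bound in (b), and part (c)

Suppose $\overline{\dim}A=D$ and $q=\xi^{-1}(D)$. Then $h_n\le Dn+o(n)$, so (6) gives $\overline s(A)\le q$.

By (6), equality requires admissible triples with $n\to\infty$, $h_n=Dn+o(n)$ and $\sum(a_j-\gamma q)^2=o(n)$. These triples have $h_k\ge E_k\ge\gamma^2q^2k/2-o(n)$. Conversely, given measures as in (c), the choice $a\equiv\gamma q$ is admissible up to $o(n)$ and has $G\ge qT-o(n)$. This proves (c).

For the lower bounds, let $0<D'<D$ and $q=\zeta^{-1}(D')$. Suppose $\#\mathcal D_n(A)\ge2^{D'n}$, and let $\nu$ give equal mass to these cubes. Then $h_k\ge D'n-d(n-k)$.

Put $a_j=\gamma q$ for the last $\lfloor D'n/d\rfloor$ indices, and $a_j=0$ otherwise. This triple is admissible, because $\gamma^2q^2/2\le d$. It satisfies
$$T=\Big(b-\frac{\gamma^2qD'}d\Big)n+O(1),\qquad G-qT\ge\Big(D'+\frac{D'\gamma^2q^2}{2d}-bq\Big)n-O(1)=-O(1).$$

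If $\overline{\dim}A=D$, this construction works for infinitely many $n$, so $\overline s(A)\ge q$. If $\underline{\dim}A=D$, it works for all large $n$. The costs then have bounded gaps, so $\underline s(A)\ge q$. Let $D'\uparrow D$.

The same arguments give the upper Minkowski bounds when $D\in\{0,d\}$. Taking countable covers then gives the bounds for packing dimensions.

### 5.2 The upper bound in (b)

The definitions give
$$\frac Dd(b-\gamma a_*)=v+\frac D{2d}(\gamma-a_*)^2\le v+\omega,\quad\text{with equality if }a_*>0. \tag{13}$$

Choose $n\to\infty$ with $\log_2\#\mathcal D_n(A)\le Dn+o(n)$, and put $t=(v+\omega)n$. Consider an admissible triple of length $m$ with $T\le t$.

Suppose first that $m\ge n$. Then $\sum_{j\le n}a_j^2\le2Dn+o(n)$. The triangle inequality in $\ell^2$ gives
$$\sum_{j\le n}(a_j-\gamma)^2\ge(\gamma-\beta)^2n-o(n).$$
Also $h_m-dm\le h_n-dn$. So (6) with $q=1$ gives $G\le t-\omega n+o(n)=vn+o(n)$.

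Suppose next that $m\le n$. Use (6) with $q=a_*/\gamma$ to get
$$G\le qt+\min(dm,Dn)-\xi(q)m+o(n)\le qt+Dn\Big(1-\frac{\xi(q)}d\Big)+o(n)=vn+o(n).$$
The last equality is immediate if $a_*=0$, and follows from (13) otherwise. Hence $\underline s(A)\le\chi(D)$.

To compare $\chi$ with the KPZ value, let $q=\xi^{-1}(D)$. We have $d-D=(1-q)(d-\gamma^2q/2)$ and $\gamma q\le\beta\le\gamma$. Therefore
$$\tfrac12\gamma^2(1-q)^2\le\omega\le(1-q)(b-\gamma^2q).$$
The left inequality implies $a_*\le\gamma q$. So $v>D-\gamma^2q^2/2=q(b-\gamma^2q)$. It follows that $v/\omega>q/(1-q)$, that is, $\chi(D)>q$.

### 5.3 Sharpness

We need one more estimate. If an admissible triple has $h_k=o(n)$ for some $k\le n$, then $\sum_{j\le k}a_j\le\sqrt{2kh_k}=o(n)$. Hence
$$G-qT\le h_n+\tfrac12\gamma^2q^2(n-k)-bqn+o(n). \tag{14}$$

For $\sigma\in\{0,1\}^{\mathbb N}$ with infinitely many zeros, define the compact set
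$$K_\sigma=\Big\{\sum_{j\ge1}\sigma_je_j2^{-j}:e_j\in\{0,1\}^d\Big\}\subset I,\qquad f(k)=d\sum_{j\le k}\sigma_j .$$
Then $\#\mathcal D_k(K_\sigma)=2^{f(k)}$. Every $\nu$ has $h_k\le f(k)$. Equality holds for all $k\le n$ when $\nu$ is uniform over $\mathcal D_n(K_\sigma)$. We use this uniform measure in the lower bounds below.

**Every value in (a).** Let $\zeta^{-1}(D)\le q\le\xi^{-1}(D)$. Then
$$D+\tfrac12\lambda\gamma^2q^2=bq\qquad\text{for some }\lambda\in[D/d,1]. \tag{15}$$
Choose integers $m_1<n_1<m_2<n_2<\cdots$ with $n_{i-1}/m_i\to0$ and $m_i/n_i\to1-\lambda$. Let $\sigma$ vanish outside the intervals $(m_i,n_i]$. On these intervals, choose it so that
$$f(k)-f(m_i)=(D/\lambda)(k-m_i)+O(1).$$
Then $\overline{\dim}K_\sigma=D$.

The triple of length $n_i$ with $a_j=\gamma q\mathbf 1_{j>m_i}$ is admissible up to $O(1)$, since $\gamma^2q^2/2\le D$. By (15) it has $G-qT=o(n_i)$. So $\overline s(K_\sigma)\ge q$.

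Conversely, take an admissible triple with $m_i\le n<m_{i+1}$, and put $l=\min(n,n_i)$. Then $l-m_i\le\lambda l+o(n)$. By (14) with $k=m_i$, and by (15),
$$G-qT\le\Big(\frac D\lambda+\frac{\gamma^2q^2}2\Big)(l-m_i)-bql-\xi(q)(n-l)+o(n)\le o(n).$$
So $\overline s(K_\sigma)=q$.

Fixing finitely many digits changes $f$ by $O(1)$. Hence, almost surely, every cylinder of $K_\sigma$ has Euclidean and quantum upper Minkowski dimensions $D$ and $q$. Baire's theorem, used as in Section 4.4, gives $\dim_PK_\sigma=D$ and $\dim_P^MK_\sigma=q$.

**The lower bound in (b).** This example is modelled on the sequences in [FT]. Let $r_l=\lfloor Dl/d\rfloor$ and
$$F_l=2^{-l}\{0,\dots,2^{r_l}-1\}^d,\qquad A=\bigcup_{l\ge0}F_l .$$
The set $A$ is compact.

For a given $n$, cover $A$ by the $n+1$ pieces $F_0,\dots,F_{n-1}$ and $\bigcup_{l\ge n}F_l$, indexed by $0,\dots,n$. The piece with index $l$ lies in one cube of level $l-r_l$, and it meets $2^{dr_l}$ cubes of level $n$. Hence both Euclidean Minkowski dimensions of $A$ equal $D$.

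Any $\nu$ gives mass at least $1/(n+1)$ to some piece, with index $l$ say. Then $h_{l-r_l}=o(n)$ and $h_n\le Dl+o(n)$. For $q=\zeta^{-1}(D)$, (14) gives
$$G-qT\le-\xi(q)(n-l)+o(n)\le o(n).$$
With Section 5.1, this shows $\underline s(A)=\overline s(A)=\zeta^{-1}(D)$.

**The upper bound in (b).** Choose rapidly increasing integers with $n_{i-1}/n_i\to0$, and put $m_i=\lfloor Dn_i/d\rfloor$. Let $\sigma_j=0$ exactly when $j$ lies in some interval $(m_i,n_i]$. Then $\underline{\dim}K_\sigma=D$. We show that $S(t)\ge\chi(D)t-o(t)$, using two families of triples. Both are admissible up to $O(n_{i-1})$.

First take length $m_i$ and a constant $a\in[a_*,\gamma]$. The cost is $(b-\gamma a)m_i$, and
$$\frac GT=\frac{d-a^2/2}{b-\gamma a}+o(1).$$
This fraction increases on $[0,\gamma]$, since its derivative has the sign of $(\gamma-a)(d-\gamma a/2)$. At $a=a_*$ the gain is $vn_i+o(n_i)$, and by (13) the cost is at most $(v+\omega)n_i$. These triples give the required bound for
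$$(d-\gamma^2/2)\,m_i\le t\le(v+\omega)\,n_i .$$

Next take a length in $[n_i,m_{i+1}]$, with $a_j=\beta$ for $j\le n_i$ and $a_j=\gamma$ afterwards. By (6), $G=T-\omega n_i+o(n_i)$. The smallest of these costs is
$$(b-\gamma\beta)n_i=(\omega+D-\beta^2/2)\,n_i\le(v+\omega)\,n_i,$$
because $Da_*^2/d\le\beta^2$. The costs increase in bounded steps to at least $(d-\gamma^2/2)m_{i+1}$. Hence, for
$$(v+\omega)\,n_i\le t\le(d-\gamma^2/2)\,m_{i+1},$$
we have $S(t)\ge t-\omega n_i-o(t)\ge\chi(D)t-o(t)$.

The two ranges cover all large $t$. So $\underline s(K_\sigma)=\chi(D)$, and Theorem 3 is proved. ∎
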